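# A short proof of the coarse characterisations of paths, cycles and subdivided stars

Claude

*Autonomous unpublished manuscript*

**Abstract.** Albrechtsen, Diestel, Elm, Fluck, Jacobs, Knappe and Wollan characterised the graphs quasi-isometric to paths, to paths or cycles, and to subdivided stars by forbidden quasi-geodesic subdivisions. We give a short, self-contained proof. It uses two elementary lemmas and one extremal choice in a breadth-first layering, and it treats paths and stars by the same construction. Every bound in their main theorems is matched or improved.

## 1. Introduction

### Definitions

Graphs are finite. We write $d=d_G$ for distance in $G$, and $B(U,r)$ for the set of vertices at distance at most $r$ from $U$. A subgraph $Y$ is *$c$-quasi-geodesic* if $d_Y(x,y)\le c\,d(x,y)$ for all $x,y\in V(Y)$. It is *geodesic* if this holds with $c=1$.

A *$(\ge r)$-subdivision* of a graph replaces each edge by a path of length at least $r+1$. The *wrench* $W$ is the six-vertex tree with two adjacent vertices of degree 3. An *$r$-claw* in $G$ is a 3-quasi-geodesic $(\ge r)$-subdivision of $K_{1,3}$, and an *$r$-wrench* is such a subdivision of $W$. A *subdivided star* is a tree with at most one vertex of degree greater than 2.

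A minor is *$K$-fat* if it has a model whose branch sets and branch paths are pairwise at distance at least $K$, except for a branch path and a branch set incident with it.

A *$(1,C)$-quasi-isometry* from $H$ to $G$ is a map $\varphi:V(H)\to V(G)$ such that every vertex of $G$ is within distance $C$ of its image, and
$$d_H(x,y)-C\le d(\varphi(x),\varphi(y))\le d_H(x,y)+C\qquad\text{for all }x,y\in V(H).$$

An *$H$-decomposition* of $G$ is a family of *bags* $V_z\subseteq V(G)$, for $z\in V(H)$, such that $G=\bigcup_z G[V_z]$ and each graph $H_v=H[\{z:v\in V_z\}]$ is connected. It is *honest* if all bags are nonempty and the bags of adjacent nodes meet. Its *radial width* is the largest radius of a graph $G[V_z]$. Its *radial spread* is the largest radius of a graph $H_v$.

We say that $H$ *$(w,\sigma,C)$-approximates* $G$ if $G$ has an honest $H$-decomposition of radial width at most $w$ and radial spread at most $\sigma$, and there is a $(1,C)$-quasi-isometry from $H$ to $G$.

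### Results

The following is the main theorem of [1], with explicit constants.

**Theorem 1.** *Let $\mathcal X$ be one of $\{K^3,K_{1,3}\}$, $\{K_{1,3}\}$ and $\{K^3,W\}$. If $G$ contains no 3-quasi-geodesic $(\ge r)$-subdivision of a member of $\mathcal X$, then there is a $(1,42r+30)$-quasi-isometry from $G$ to a graph with no minor in $\mathcal X$. The same conclusion holds, with $r=9K$, if $G$ has no $K$-fat minor in $\mathcal X$.*

It follows from a more precise statement.

**Theorem 2.** *Let $r\ge0$ be an integer and $G$ a connected graph.*

**(a)** *If $G$ has no $r$-claw and no geodesic cycle of length at least $4r+6$, then some path $(6r+2,\ r+1,\ 6r+2)$-approximates $G$.*

**(b)** *If $G$ has no $r$-claw, then some path or cycle $(6r+2,\ 3r+1,\ 6r+2)$-approximates $G$.*

**(c)** *If $G$ has no $r$-wrench and no geodesic cycle of length at least $4r+4$, then some subdivided star $(12r+7,\ r+1,\ 14r+10)$-approximates $G$.*

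### Previous work

Taking $r=3k$ in Theorem 2 gives Theorems 2–4 of [1], in the numbering of the arXiv version. The bounds $(w,\sigma,C)$ compare as follows.

| Case | In [1] | Here |
|---|---|---|
| path | $(18k+2,\ 18k+1,\ 18k+2)$ | $(18k+2,\ 3k+1,\ 18k+2)$ |
| path or cycle | $(18k+2,\ 36k+2,\ 18k+2)$ | $(18k+2,\ 9k+1,\ 18k+2)$ |
| subdivided star | $(58k+9,\ 30k+7,\ C_k)$ | $(36k+7,\ 3k+1,\ 42k+10)$ |

The path and star theorems of [1] exclude all geodesic cycles of length at least $3k+3$, although the proof for paths needs only the threshold $12k+6$. Our hypotheses are therefore no stronger. The constant $C_k$ is obtained in [1], for a possibly different star, from a theorem of Nguyen, Scott and Seymour [7]. A direct argument for $C_k=60k+14$ is also sketched there.

The fat-minor assertion of Theorem 1 is an instance of a conjecture of Georgakopoulos and Papasoglu [6], which is false in general [4]. The cases $K^3$ and $K_{1,m}$ are proved in [6], and Dragan and Köhler [5] give another proof for $\{K^3,K_{1,3}\}$. These results assume that fat minors are absent, so they do not directly give the quasi-geodesic statements. For example, a large square grid has a fat $K^3$ minor but no geodesic cycle of length greater than 4. I know of no earlier proof of the full theorem other than that of [1].

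### What is new

The proof in [1] classifies the components left after deleting a neighbourhood of a longest geodesic path. For stars, a separate argument in six claims locates a centre, repeats the analysis inside each component, and glues the resulting decompositions together.

We replace this by one choice. Root $G$ at an end of a longest geodesic path. Among the geodesic paths from the root, choose one along which the first branching occurs *as late as possible*. Below that height, $G$ looks like a path. Every longer geodesic path from the root has branched by that height, so a much later branching would create a wrench. Hence the high components of $G$ also look like paths.

This gives a map onto a subdivided star, and one formula then defines all the bags. The additive quasi-isometry follows directly, without [7]. The path theorem is the case in which there are no high components.

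Several ingredients are known. Lemma 3 is a variant of Lemmas 4.3 and 6.1 of [1], and the bags in the cycle case come from its Lemma 4.2. The parity idea in Lemma 4 appears in [1] and in Timár's work on cutsets [8]. Counting edges in closed walks removes the case analysis used in [1]. Breadth-first layerings are used in [3, 5, 6], and thickened bags in [1, 2]. No result from these papers is assumed.

## 2. Two lemmas

In Sections 2–4, $G$ is connected and $r\ge 0$ is fixed. A *long cycle* is a geodesic cycle of length at least $4r+4$.

Let $Q$ be a geodesic path. A *tooth* on $Q$ is a path of length $r+1$ from a vertex $u$ with $d(u,Q)=r+1$ to a vertex $f$ of $Q$ at distance greater than $r$ from both ends of $Q$. We call $u$ its *tip* and $f$ its *foot*.

**Lemma 3.** *If $Q$ has a tooth, then $G$ has an $r$-claw. If $Q$ has two teeth whose tips are at distance at least $3r+3$, then $G$ has an $r$-wrench.*

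*Proof.* Let $Y$ be the union of $Q$ and the one or two teeth, and put $\delta(x)=d(x,Q)$. A vertex $x$ of a tooth is $\delta(x)$ steps from its foot and $r+1-\delta(x)$ steps from its tip. So if $x,y$ lie on different teeth, then
$$d(x,y)\ge 3r+3-(r+1-\delta(x))-(r+1-\delta(y))=r+1+\delta(x)+\delta(y).$$
Thus the two teeth are disjoint, and their feet are at least $r+1$ apart. Hence $Y$ is a $(\ge r)$-subdivision of $K_{1,3}$ or $W$, respectively.

Let $x,y\in V(Y)$. If they lie on a common tooth, then $d_Y(x,y)=d(x,y)$. Otherwise $\delta(x)+\delta(y)\le d(x,y)$, either by the display or because one of them lies on $Q$. Let $x',y'$ be the vertices of $Q$ nearest to $x,y$ in $Y$. Since $Q$ is geodesic,
$$d_Y(x,y)=\delta(x)+d(x',y')+\delta(y)\le d(x,y)+2\delta(x)+2\delta(y)\le 3d(x,y).\qquad\square$$

Fix vertices $a,b$ whose distance $n$ is the diameter of $G$. The *height* of a vertex $v$ is $h(v)=d(a,v)$. Let $G_{>i}$ be the subgraph induced by the vertices of height greater than $i$. To *descend* from $v$ is to follow a shortest path from $v$ towards $a$.

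A *spoke* is a geodesic path $Q=q_0\dots q_m$ with $q_0=a$, so that $h(q_i)=i$. An *exit* of $Q$ is a vertex of $B(Q,r)$ with a neighbour outside $B(Q,r)$. We call $Q$ *clean on $(i,j]$* if $m\ge j$ and no exit of $Q$ has height in $(i,j]$. Observe that
$$\text{every exit } x \text{ with } 2r<h(x)<m-2r \text{ is adjacent to the tip of a tooth on } Q. \tag{1}$$
Indeed, $d(x,Q)=r$, and $x$ has a neighbour $u$ with $d(u,Q)=r+1$. A shortest path from $x$ to $Q$ ends at a height strictly between $r$ and $m-r$. Adding the edge $ux$ gives a tooth.

**Lemma 4.** *Suppose $G$ has no long cycle. Let the spoke $Q$ be clean on $(i,j]$, where $i\ge0$ and $j>i+2r$. Let $A$ be the component of $G_{>i}$ containing $q_{i+1}$. Then $d(v,q_{h(v)})\le 2r$ for every $v\in A$ with $h(v)\le j$.*

*Proof.* Put $S=\{x:i<h(x)\le j\}$ and $T=S\cap B(Q,r)$. As $Q$ is clean, no edge joins $T$ to $S\setminus T$. It suffices to show that $v\in T$, because $d(v,q_\ell)\le r$ implies $|\ell-h(v)|\le r$.

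Suppose $v\notin T$. Let $F$ be the set of edges between $T$ and the vertices of height $i$. Call a closed walk *odd* if it traverses edges of $F$ an odd number of times in total.

Walk along $Q$ from $a$ to $q_{i+1}$, continue inside $A$ to $v$, and descend to $a$. The descent starts in $S\setminus T$ and so avoids $T$. The only step in $F$ is therefore $q_iq_{i+1}$, and this closed walk is odd.

Let $Z$ be a shortest odd closed walk. If two vertices of $Z$ were closer in $G$ than along $Z$, a shortest path between them would split $Z$ into two shorter closed walks, one of them odd. The same argument excludes a repeated vertex, and no closed walk of length at most 2 is odd. So $Z$ is a geodesic cycle, and its length is at most $4r+3$.

Since $Z$ has a vertex of height $i$, all its heights are at most $i+2r+1\le j$. Hence the edges of $Z$ in $F$ are exactly those with precisely one end in $T$. A cycle has an even number of such edges, a contradiction. $\square$

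## 3. Subdivided stars: proof of Theorem 2(c)

Assume that $G$ has no $r$-wrench and no long cycle. We make the following choice.

> Let $t$ be the largest integer such that some spoke $P=p_0p_1\dots$ is clean on $(2r,t]$.

The value $0$ qualifies vacuously, so $t$ exists and $0\le t\le n$.

### Below height $t$

We claim that
$$d(v,p_{h(v)})\le 2r\qquad\text{whenever } 4r<h(v)\le t. \tag{2}$$

Every vertex $w$ of height greater than $4r$ lies in the same component of $G_{>2r}$ as $b$. Otherwise a shortest $w$–$b$ path would have length at least $(h(w)-2r)+(n-2r)>n$. So a vertex $v$ as in (2) lies in the same component as $p_t$, and hence as $p_{2r+1}$. Lemma 4, applied to $P$ and $(2r,t]$, gives (2).

### Above height $t$

Put $s=t+3r+5$. An *arm* is a component $A$ of $G_{>s}$ whose maximum height $m_A$ exceeds $s+4r+1$. For each arm, choose a spoke $Q^A=q^A_0\dots q^A_{m_A}$ ending in $A$, and put $e_A=m_A-2r-1$. Then $e_A>s+2r$. We claim that
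$$d(v,q^A_{h(v)})\le 2r\qquad\text{whenever } v\in A \text{ and } h(v)\le e_A. \tag{3}$$

By the maximality of $t$, the spoke $Q^A$ has an exit with height in $(2r,t+1]$. Suppose it also had one with height in $(s,e_A]$. The two heights would differ by at least $3r+5$. By (1), there would be two teeth on $Q^A$ with tips at least $3r+3$ apart, and Lemma 3 would give an $r$-wrench. So $Q^A$ is clean on $(s,e_A]$, and Lemma 4 gives (3).

### The star

The *stem* is the sequence $a,p_{4r+1},p_{4r+2},\dots,p_t$. It consists of $a$ alone if $t\le4r$. Let $o$ be its last term. The *leg* of an arm $A$ is the sequence $q^A_{s+1},\dots,q^A_{e_A}$.

Form a graph $H$ on these vertices by joining consecutive terms of each sequence, and joining $o$ to the first term of each leg. Then $H$ is a subdivided star.

Define $\pi:V(G)\to V(H)$ as follows. If $v$ lies in an arm, take the leg of that arm; otherwise take the stem. Let $\pi(v)$ be the last term of this sequence whose height is at most $h(v)$. Put $\rho=11r+6$. The map $\pi$ has two properties.

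**(i)** *It fixes $V(H)$, and it maps adjacent vertices of $G$ to equal or adjacent vertices of $H$.*

This is immediate from the definition, except for an edge leaving an arm $A$. Such an edge joins heights $s+1$ and $s$, so its ends map to $q^A_{s+1}$ and $o$.

**(ii)** *Each vertex $v$ is joined to $z=\pi(v)$ by a walk of length at most $\rho$ inside $B(\pi^{-1}(z),r)$.*

Descend from $v$ to a vertex $w$ of height $h(z)$. This descent neither enters nor leaves an arm, so it stays in $\pi^{-1}(z)$. If $z=a$, then $w=z$. Otherwise (2) or (3) gives a $w$–$z$ path of length at most $2r$. Both its ends are in $\pi^{-1}(z)$, so it lies in $B(\pi^{-1}(z),r)$.

Vertices in no arm have height at most $s+4r+1=t+7r+6$. The length of the whole walk is therefore bounded as follows.

| Position of $z$ | Bound on the length |
|---|---|
| $z\notin\{a,o\}$ | $(2r+1)+2r$ |
| $z=a\ne o$ | $4r$ |
| $z=o\ne a$ | $h(v)-t+2r\le 9r+6$ |
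| $z=o=a$ | $h(v)\le t+7r+6\le 11r+6$ |

This proves (ii).

### The decomposition

For $z\in V(H)$, put
$$V_z=B(\pi^{-1}(z),\,r+1).$$

Each vertex $v$ lies in $V_{\pi(v)}$ together with all its neighbours, so the graphs $G[V_z]$ cover $G$. The node set of $H_v$ is $\pi(B(v,r+1))$. By (i), $H_v$ is therefore connected and has radius at most $r+1$. By (ii), $G[V_z]$ has radius at most $\rho+r+1=12r+7$.

For honesty, note first that $z\in V_z$. Let $zz'$ be an edge of $H$. A $z$–$z'$ path in $G$ maps to a $z$–$z'$ walk in the tree $H$, which must use $zz'$. So some edge of $G$ joins $\pi^{-1}(z)$ to $\pi^{-1}(z')$, and its ends lie in $V_z\cap V_{z'}$.

### The quasi-isometry

Every edge of $H$ is an edge of $G$, except possibly $ap_{4r+1}$ and the edges $oq^A_{s+1}$. The ends of each exceptional edge are at distance at most $7r+6$ in $G$:

- $d(a,p_{4r+1})=4r+1$;
- if $o=a$, then $d(o,q^A_{s+1})=s+1\le7r+6$;
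- if $o\ne a$, then $d(o,q^A_{s+1})\le 2r+(s+1-t)=5r+6$, by (2).

The exceptional edges lie in different branches of $H$ at $o$, so a path in $H$ uses at most two of them. Together with (i), this gives
$$d_H(z,z')\le d(z,z')\le d_H(z,z')+14r+10\qquad\text{for all } z,z'\in V(H).$$
By (ii), every vertex of $G$ is within distance $\rho$ of $V(H)$. So the inclusion $V(H)\subseteq V(G)$ is a $(1,14r+10)$-quasi-isometry. This proves (c). $\square$

## 4. Paths and cycles: proof of Theorem 2(a) and (b)

Assume that $G$ has no $r$-claw. If $G$ has radius at most $6r+2$, the one-vertex path with bag $V(G)$ proves both statements. So assume that its radius, and hence $n$, exceeds $6r+2$.

**Case 1: $G$ has no long cycle.** Every $r$-wrench contains an $r$-claw, so the construction of Section 3 applies. By (1) and Lemma 3, a spoke ending at $b$ is clean on $(2r,n-2r-1]$. Thus
$$t\ge n-2r-1>4r.$$
It follows that $n<s$. Hence there are no arms, and $H$ is a path.

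Moreover, $o\ne a$ and $h(v)-t\le2r+1$ for every $v$. The table in Section 3 now gives (ii) with $\rho=4r+1$, and the only exceptional edge is $ap_{4r+1}$. So $H$ $(5r+2,\ r+1,\ 4r+1)$-approximates $G$. This proves (a) and (b) in this case.

**Case 2: $G$ has a long cycle $O$.** Suppose that some vertex $u$ has $d(u,O)=r+1$, and let $f$ be a nearest vertex of $O$. The arc of $O$ of length $2r+2$ with midpoint $f$ is geodesic, and a shortest $u$–$f$ path is a tooth on it. This contradicts Lemma 3. Since $G$ is connected, it follows that $B(O,r)=V(G)$.

If $O$ had length at most $4r+5$, then $G$ would have radius at most $3r+2$, contrary to our assumption. So this case does not arise in (a).

For (b), the inclusion of $O$ is a $(1,r)$-quasi-isometry. For $z\in V(O)$, put
$$I_z=\{y\in V(O):d_O(y,z)\le r+1\},\qquad V_z=B(I_z,r).$$
Each $G[V_z]$ has radius at most $2r+1$. The bag $V_z$ contains $z$ and its neighbours on $O$, which gives honesty.

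For each vertex $v$ of $G$, choose $v'\in V(O)$ with $d(v,v')\le r$. Then $v\in V_{v'}$. If $uv$ is an edge, then $d_O(u',v')\le2r+1$. So some $I_z$ contains $u'$ and $v'$, and then $u,v\in V_z$.

Finally, let $v\in V_z$, and choose $y\in I_z$ with $d(v,y)\le r$. Then $d_O(y,v')\le2r$. Follow shortest arcs of $O$ from $z$ to $y$ and from $y$ to $v'$. This walk has length at most $3r+1$. Each of its nodes is within $r+1$ of $y$ or $v'$ on $O$, so its bag contains $v$. Hence $O_v$ is connected and has radius at most $3r+1$.

Thus $O$ $(2r+1,\ 3r+1,\ r)$-approximates $G$. $\square$

## 5. Proof of Theorem 1

A long cycle is a geodesic $(\ge r)$-subdivision of $K^3$. So the appropriate part of Theorem 2 applies to each component of $G$. Put $C=14r+10$. We obtain a $(1,C)$-quasi-isometry $\varphi$ from a graph $H$ to $G$, where $H$ is a disjoint union of paths, of paths and cycles, or of subdivided stars, respectively. Each of these classes is minor-closed and contains no member of the corresponding $\mathcal X$. Thus $H$ has no minor in $\mathcal X$.

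For each $v\in V(G)$, choose $\psi(v)\in V(H)$ with $d(v,\varphi(\psi(v)))\le C$. By the triangle inequality, $\psi$ changes distances by at most $3C$. Also $d_H(z,\psi(\varphi(z)))\le2C$ for every $z\in V(H)$. So $\psi$ is a $(1,3C)$-quasi-isometry from $G$ to $H$, which proves the first assertion.

For the second, suppose that $G$ contains a 3-quasi-geodesic $(\ge9K)$-subdivision $Y$ of some $X\in\mathcal X$. Take as branch sets the balls of radius $3K$ in $Y$ around the vertices of $X$. Take as branch paths the remaining middle segments of the subdivided edges, each of which has length greater than $3K$. Apart from incident pairs, these sets and paths are pairwise disjoint and at least $3K$ apart in $Y$. They are therefore at least $K$ apart in $G$, so $X$ is a $K$-fat minor of $G$.

Hence a graph with no $K$-fat minor in $\mathcal X$ satisfies the hypothesis of the first assertion with $r=9K$. $\square$
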